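\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Optimal Approximation of Pairwise Diversity via Bottleneck Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diversity function assigns to a set $S$ the sum $f_A(S)$ of the dissimilarities $A_{uv}\ge 0$ over its pairs. When $A$ is a $\sigma$-semi-metric, Ghadiri, Santiago and Shepherd approximated its maximum over a matroid within a factor $O(\sigma^{3/2})$, and suggested that this may be tight. We prove guarantees that hold for \emph{every} matrix $A$. They are stated in terms of its \emph{bottleneck square} $\hat A_{uv}=\min_w\max\{A_{uw},A_{wv}\}$. Under a cardinality constraint, the greedy algorithm always returns a set $S$ with $f_A(S)\ge\max_O f_{\hat A}(O)$. In metric spaces this gives a $2$-approximation for every power mean of the pairwise distances, including the geometric mean and the means defined by Riesz energies, and for every order statistic.

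For matroids we show that diversity is a convex property, up to the passage from $\hat A$ to $A$. Suppose we prescribe, for any number of thresholds, how many pairs must be at least that far apart. If some base meets these demands, we find one that meets a $1-\eps$ fraction of each at half the distance, and keeps a $1-1/e-\eps$ fraction of a monotone submodular objective. This gives a $(2+\eps)$-approximation for every symmetric norm and every positive power mean of the distances. For $\sigma$-semi-metrics it gives $2\sigma+\eps$, so the exponent $3/2$ is not tight. The constants $2$ and $2\sigma$ are optimal under the exponential time hypothesis.
\end{abstract}

\section{Introduction}

Two classical results on choosing $k$ well-spread points from a metric space share the same constant. The smallest pairwise distance can be maximized within a factor $2$ \cite{Gon,RRT}, and so can the sum of the pairwise distances \cite{HRT,BG}. (Our approximation factors for diversity are at least $1$.) The proofs have little in common. Neither covers other natural measures, such as the product of the distances, the median distance, or the total similarity under a Gaussian kernel.

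All these problems reduce to one quadratic problem. Call a matrix $A$ a \emph{dissimilarity matrix} if it is symmetric, non-negative and has zero diagonal. Its \emph{diversity function} is
\[
f_A(S)=\sum_{\{u,v\}\subseteq S}A_{uv}.
\]
Maximizing $f_A$ over $k$-sets includes densest $k$-subgraph, so any guarantee must depend on $A$. Ghadiri, Santiago and Shepherd \cite{GSS} studied \emph{$\sigma$-semi-metrics}, for which $A_{uv}\le\sigma(A_{uw}+A_{wv})$, by extending the multilinear framework of submodular maximization \cite{CCPV}. Over a matroid they lose $O(\sigma)$ in the fractional problem and $O(\sqrt\sigma)$ in the rounding. They showed that each loss is necessary on its own, and speculated that the product is necessary too. More broadly, they argued that the metric property is what makes diversity tractable.

In this paper we isolate what the metric property is needed for. Define the \emph{bottleneck square} of $A$ by
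\begin{equation}\tag{BS}
\hat A_{uv}=\min_{w}\ \max\{A_{uw},A_{wv}\}.
\end{equation}
This is again a dissimilarity matrix, and $w=u$ shows that $\hat A\le A$. For every threshold $\theta>0$, the graph of pairs with $\hat A_{uv}<\theta$ is the square of the graph of pairs with $A_{uv}<\theta$. Our results say that \emph{the diversity which the optimum achieves under $\hat A$ can be achieved efficiently under $A$}. This holds exactly for a cardinality constraint, and up to $1-\eps$ for a matroid. No assumption is made on $A$. For a $\sigma$-semi-metric, $\hat A\ge A/(2\sigma)$.

\subsection{The Metric Case}\label{sec:metric}

The bottleneck square depends only on the order of the entries, so it commutes with monotone transformations. This is what lets one theorem cover many measures. Let $d$ be a metric and let $\phi:(0,\infty)\to\R$ be non-decreasing. For $u\ne v$ put $A_{uv}=\phi(d(u,v))-c$, with a constant $c$ that makes $A\ge0$. Every point $w$ is at distance at least $d(u,v)/2$ from $u$ or from $v$. Hence
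\begin{equation}\label{eq:half}
\hat A_{uv}\ \ge\ \phi\big(d(u,v)/2\big)-c\qquad(u\neq v).
\end{equation}
The constant $c$ cancels when sets of equal size are compared. So matching the optimum for $\hat A$ costs a factor $2$ in the \emph{distances}, whatever $\phi$ is. For example, $\phi$ may be a step function, $\log z$, $-z^{-s}$ or $-e^{-z^2}$. For $p\in\R\setminus\{0\}$, the \emph{$p$-mean diversity} of a $k$-set $S$ is
\[
\mu_p(S)=\bigg(\binom k2^{-1}\sum_{\{u,v\}\subseteq S}d(u,v)^p\bigg)^{1/p}.
\]
Its limits are the geometric mean $\mu_0$ and the minimum distance $\mu_{-\infty}$.

\section{Our Results}

We give results of four kinds: an exact guarantee for cardinality constraints, a fractional approximation, rounding for matroids, and hardness. They appear in Sections~\ref{sec:card}--\ref{sec:hard}.

\textbf{Cardinality constraints.} For every $A$, the greedy algorithm returns a $k$-set $S$ with $f_A(S)\ge\max_{|O|=k}f_{\hat A}(O)$ (Theorem~\ref{thm:greedy}). In a metric space this gives a $2$-approximation for $\mu_p$ for every $p\in[-\infty,\infty)$, for the $\ell$-th smallest distance, and for the sum of the $\ell$ smallest distances (Corollary~\ref{cor:means}). The two classical results are the cases $p=-\infty$ and $p=1$. The proof rests on an exchange property that holds at all thresholds at once.

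\textbf{Fractional approximation.} Let $F_A$ be the multilinear extension of $f_A$. If $O$ is a random $k$-set with marginals $x$, we show that $F_A(x)\ge\E f_{\hat A}(O)$. Thus a mixture of diverse solutions is diverse. The proof uses only second moments (Theorem~\ref{thm:convex}), so lower bounds on diversity can be written as semidefinite constraints. Continuous greedy can then be run over the resulting convex set. For a $\sigma$-semi-metric and a downward-closed polytope, the fractional factor improves from $4\sigma+3$ \cite{GSS} to $2\sigma+\eps$ (Corollary~\ref{cor:frac}).

\textbf{Rounding.} Our main result for matroids (Theorem~\ref{thm:main}) matches the whole distribution of dissimilarities of an unknown base. It does so for several matrices at once, and together with a monotone submodular objective. It yields a polynomial-size list of bases which contains a $(2+\eps)$-approximation for \emph{every} symmetric norm of the distances (Corollary~\ref{cor:norms}). It also yields the factor $2+\eps$ for $\mu_p$ with any fixed $p>0$, and $2\sigma(1+\eps)$ for $\sigma$-semi-metrics. This last consequence, which refutes the speculation in \cite{GSS}, also has a short direct proof (Appendix~\ref{app:local}).

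For matroids we do not control the $O(k)$ smallest of the $\binom k2$ distances. For finite $p\le0$ our matroid guarantee therefore depends on the aspect ratio (Theorem~\ref{thm:additive}), and we make no claim for $p=-\infty$.

\textbf{Hardness.} Under the exponential time hypothesis (ETH), the constants $2$ and $2\sigma$ cannot be improved, even for a cardinality constraint (Theorem~\ref{thm:hard}). This follows from known results on densest subgraph. It determines the approximability of the matrices with $A\le\kappa\hat A$ to be exactly $\kappa$.

\section{Related Work}

Chandra and Halld\'orsson \cite{CH} study many dispersion measures under a cardinality constraint. Birnbaum and Goldman \cite{BG} proved, by a factor-revealing linear program, that greedy is a $2$-approximation for the sum. Local search extends the factor $2$ to matroids \cite{AMT,BLY}, also when a monotone submodular function is added \cite{BLY}. For $\sigma$-semi-metrics, Abbasi Zadeh and Ghadiri \cite{ZG} obtained $2\sigma$ for cardinality constraints and $2\sigma^2$ for matroids; the latter became $O(\sigma^{3/2})$ in \cite{GSS}. Applied to $d^p$, the cardinality results give the factor $2$ for $p\ge1$, but only $2^{1/p}$ for $0<p<1$. We know of no earlier constant factor in general metrics for $-\infty<p\le0$. Greedy points for logarithmic and Riesz energies have been studied asymptotically in potential theory \cite{LS}.

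For distances of negative type the sum is concave on each slice $\|x\|_1=k$, and Cevallos, Eisenbrand and Zenklusen \cite{CEZ} used this to obtain a PTAS over matroids. Theorem~\ref{thm:convex} is a substitute for that concavity which is valid for all matrices. In general metrics the sum has a quasi-polynomial approximation scheme under a cardinality constraint \cite{ACLM}. For the minimum distance over partition matroids, see \cite{AMMM} and the recent papers \cite{Ansari,MNS,MTW}.

Several of our tools have precedents. Squares of threshold graphs were used for bottleneck problems by Hochbaum and Shmoys \cite{HS}; there a single threshold matters, whereas we must count pairs at all thresholds. Matchings of far pairs appear in \cite{HRT}. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} combined continuous greedy with dependent rounding to treat several objectives. Guessing a geometric profile in order to handle all symmetric norms is familiar from clustering \cite{CS}.

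\section{Cardinality Constraints}\label{sec:card}

\subsection{Notations}

The ground set is $[n]$ and $k\ge2$. We write $\one_S$ for the characteristic vector of $S$, $e_u$ for a unit vector, and $J$ for the all-ones matrix. For matrices, $\ge$ is the entrywise order, $\succeq$ is the semidefinite order, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. The multilinear extension of $f_A$ is $F_A(x)=\frac12x^TAx$. We identify a graph with its adjacency matrix.

For $\theta>0$, let $A^\theta$ be the graph of pairs with $A_{uv}\ge\theta$. Then $A=\int_0^\infty A^\theta\,d\theta$, and the bottleneck square of $A^\theta$ is $\hat A^\theta$. Let $N_A(S,\theta)=f_{A^\theta}(S)$ be the number of such pairs in $S$. Matroids are given by independence oracles, and $B(\M)$ is the base polytope of $\M$.

\subsection{A Key Exchange Property}

In a matroid, a smaller independent set can be augmented from a larger one. The next lemma is an analogue for diversity. It finds one element that works for all thresholds.

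\begin{lemma}\label{lem:exchange}
Let $S,O\subseteq[n]$ with $|O|>|S|$. There is an $o\in O\setminus S$ such that, for every $\theta>0$,
\begin{equation}\label{eq:exchange}
|\{s\in S: A_{os}<\theta\}|\ \le\ |\{o'\in O-o:\hat A_{oo'}<\theta\}|.
\end{equation}
If $|O|=|S|+1$, this element satisfies $\sum_{s\in S}A_{os}\ge\sum_{o'\in O-o}\hat A_{oo'}$.
\end{lemma}

\begin{proof}
Let $\theta_1=\infty$, and let $\theta_2>\dots>\theta_L$ be the distinct positive entries of $A$. Every entry of $\hat A$ is an entry of $A$, so it suffices to prove \eqref{eq:exchange} for these thresholds. For $T\subseteq O$ let
\[
\Gamma_j(T)=\{s\in S: A_{os}<\theta_j\text{ for some }o\in T\}.
\]
Call $T$ \emph{$j$-deficient} if $|\Gamma_j(T)|<|T|$. The set $T_0=O$ is $1$-deficient, and a $j$-deficient set is $(j+1)$-deficient. So for $j=1,\dots,L$ we may choose an inclusion-minimal $j$-deficient set $T_j\subseteq T_{j-1}$. Since $A$ has zero diagonal, $T_L\cap S\subseteq\Gamma_L(T_L)$. Hence $T_L\not\subseteq S$, and we choose $o\in T_L\setminus S$. Note that $o$ lies in every $T_j$.

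Fix $j$ and let $U=\Gamma_j(\{o\})$. We may assume $U\ne\emptyset$. Let $T'$ consist of those $o'\in T_j$ with $\Gamma_j(\{o'\})\cap U=\emptyset$. As $o\notin T'$, the minimality of $T_j$ shows that $T'$ is not $j$-deficient. Therefore
\[
|T'|\ \le\ |\Gamma_j(T')|\ \le\ |\Gamma_j(T_j)|-|U|\ \le\ |T_j|-1-|U|.
\]
Thus $T_j\setminus T'$ contains at least $|U|$ elements $o'\ne o$. For each of them there is an $s\in U$ with $A_{os}<\theta_j$ and $A_{so'}<\theta_j$, so $\hat A_{oo'}<\theta_j$. This proves \eqref{eq:exchange}.

If $|O-o|=|S|$, then taking complements gives $|\{s\in S:A_{os}\ge\theta\}|\ge|\{o'\in O-o:\hat A_{oo'}\ge\theta\}|$. Integrating over $\theta$ gives the last claim.
\end{proof}

\subsection{The Greedy Algorithm}

We allow an additional linear term $c\in\R^n$. The greedy algorithm starts with $S_0=\emptyset$. It sets $S_i=S_{i-1}+s_i$, where $s_i$ maximizes $c_v+\sum_{s\in S_{i-1}}A_{vs}$ over $v\notin S_{i-1}$.

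\begin{theorem}\label{thm:greedy}
For every dissimilarity matrix $A$, every $k$, and every $k$-set $O$,
\[
c(S_k)+f_A(S_k)\ \ge\ c(O)+f_{\hat A}(O).
\]
\end{theorem}

\begin{proof}
We order $O$ backwards. Let $O_k=O$. For $i=k,\dots,1$, apply Lemma~\ref{lem:exchange} to $S_{i-1}$ and $O_i$. Call the resulting element $o_i$, and put $O_{i-1}=O_i-o_i$. Since $o_i\notin S_{i-1}$, it was available in step $i$. Hence
\[
c_{s_i}+\sum_{s\in S_{i-1}}A_{s_is}\ \ge\ c_{o_i}+\sum_{s\in S_{i-1}}A_{o_is}\ \ge\ c_{o_i}+\sum_{o\in O_{i-1}}\hat A_{o_io}.
\]
Sum over $i$. Every pair of $S_k$ appears once on the left, and every pair of $O$ once on the right.
\end{proof}

\begin{corollary}\label{cor:means}
Let $d$ be a metric and let $\phi$ be non-decreasing. The greedy algorithm for the weights $\phi(d(u,v))$ returns a $k$-set $S$ with
\begin{equation}\label{eq:phi}
\sum_{\{u,v\}\subseteq S}\phi\big(d(u,v)\big)\ \ge\ \max_{|O|=k}\sum_{\{u,v\}\subseteq O}\phi\big(d(u,v)/2\big).
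\end{equation}
Consequently, under a cardinality constraint there are $2$-approximations for $\mu_p$ for every $p\in[-\infty,\infty)$, for the $\ell$-th smallest distance, and for the sum of the $\ell$ smallest distances.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:phi} follows from Theorem~\ref{thm:greedy} and \eqref{eq:half}. For $\mu_p$ with $p$ finite, take $\phi(z)=z^p/p$, or $\phi(z)=\log z$ if $p=0$.

For the other objectives, guess the $\ell$-th smallest distance $2\tau$ of an optimal set. With $\phi$ the indicator of $[\tau,\infty)$, \eqref{eq:phi} shows that fewer than $\ell$ distances in $S$ are below $\tau$. The case $\ell=1$ is $\mu_{-\infty}$. Finally, the sum of the $\ell$ smallest entries of a vector $y$ is at least $\ell\tau+\sum_i\min\{y_i-\tau,0\}$, with equality if $\tau$ is its $\ell$-th smallest entry. So $\phi(z)=\min\{z-\tau,0\}$ gives the last claim.
\end{proof}

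\section{Fractional Approximation}\label{sec:frac}

In a general matroid the element found by Lemma~\ref{lem:exchange} may be spanned by $S$. We therefore turn to a relaxation.

\subsection{A Key Convexity Property}

The number of close pairs is not a convex function of $x$. However, at any given point it is dominated by a convex quadratic which counts only pairs that are close in the square.

\begin{lemma}\label{lem:psd}
Let $K$ be a symmetric $0/1$ matrix with unit diagonal. Let $K'_{uv}=1$ if $K_{uw}=K_{wv}=1$ for some $w$, and $K'_{uv}=0$ otherwise. For every $x\ge0$ there is a matrix $R\succeq0$ with $0\le R\le K'$ and $x^TRx\ge x^TKx$.
\end{lemma}

\begin{proof}
Assume $x\ne0$, and let $a=Kx\ge x$. If $a_u>0$, define $r_u\in\R^n$ by
\[
r_u(w)=K_{uw}\sqrt{x_w/a_u}.
\]
This is a non-negative unit vector. If $a_u=0$, let $r_u=0$. Put $R_{uv}=\langle r_u,r_v\rangle$. Then $R\succeq0$ and $0\le R_{uv}\le1$. If $K'_{uv}=0$, then $r_u$ and $r_v$ have disjoint supports. So $R\le K'$.

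Let $r=\sum_ux_ur_u$, and define $y$ by $y(w)=\sqrt{x_wa_w}$. Then $\|r\|_2^2=x^TRx$ and $\|y\|_2^2=x^TKx>0$. Summing over $u,w$ in the support of $x$, and using the symmetry of $K$,
\[
\langle r,y\rangle=\sum_{u,w}K_{uw}x_ux_w\sqrt{\frac{a_w}{a_u}}
=\sum_{u,w}K_{uw}x_ux_w\cdot\frac12\left(\sqrt{\frac{a_w}{a_u}}+\sqrt{\frac{a_u}{a_w}}\right)\ \ge\ x^TKx=\|y\|_2^2.
\]
By Cauchy--Schwarz, $\|r\|_2\ge\|y\|_2$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $x\ge0$, and let $X$ satisfy $X\ge0$, $X\succeq xx^T$ and $\langle J,X\rangle=\|x\|_1^2$. Then for every dissimilarity matrix $A$,
\[
x^TAx\ \ge\ \langle\hat A,X\rangle .
\]
\end{theorem}

\begin{proof}
Fix $\theta>0$ and apply Lemma~\ref{lem:psd} to $K=J-A^\theta$. Here $K'=J-\hat A^\theta$. We get
\[
\langle K',X\rangle\ \ge\ \langle R,X\rangle\ \ge\ x^TRx\ \ge\ x^TKx.
\]
The first inequality uses $X\ge0$. The second uses $R\succeq0$ and $X\succeq xx^T$. Since $\langle J,X\rangle=x^TJx$, it follows that $x^TA^\theta x\ge\langle\hat A^\theta,X\rangle$. Now integrate over $\theta$.
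\end{proof}

If $O$ is a random $k$-set, we may take $x=\E\one_O$ and $X=\E\one_O\one_O^T$. This gives $F_A(x)\ge\E f_{\hat A}(O)$.

\subsection{Continuous Greedy with Diversity Constraints}

For a polytope $P\subseteq[0,1]^n$ and a real $k>0$, let
\[
Q(P,k)=\{(x,X):\ x\in P,\ \|x\|_1=k,\ X\ge0,\ X\succeq xx^T,\ \langle J,X\rangle=k^2\}.
\]
This set is compact and convex. It contains $(o,oo^T)$ for every $o\in P$ with $\|o\|_1=k$. If $P$ is polytime separable, the ellipsoid method optimizes linear functions over it, also with further linear constraints, up to an exponentially small error in feasibility and value \cite{GLS}. As usual we suppress this error. It perturbs Theorem~\ref{thm:convex} only by an exponentially small amount, because the entries of $R$ lie in $[0,1]$, and our estimates have room to absorb it.

\begin{corollary}\label{cor:frac}
Let $P\subseteq[0,1]^n$ be a polytime separable, downward-closed polytope. For any $\eps>0$ we can find in polynomial time an $x\in P$ with $F_A(x)\ge(1-\eps)\max_{o\in P}F_{\hat A}(o)$.
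\end{corollary}

\begin{proof}
Let $\delta=\eps/4$, and let $v\in P$ maximize $\|v\|_1$. Replace an optimal $o$ by $(1-\delta)o+\delta v$. Then scale it down until its norm first has the form $k=(1-\delta)^j\|v\|_1$ with $j$ an integer. This keeps a $(1-\delta)^4$ fraction of $F_{\hat A}(o)$, and $j=O(\delta^{-1}\log\delta^{-1})$. For each such $k$, maximize $\langle\hat A,X\rangle$ over $Q(P,k)$ and apply Theorem~\ref{thm:convex}.
\end{proof}

We also need the guarantee of continuous greedy \cite{CCPV}. We recall its proof to make clear that downward-closedness is not used. Here $G$ is the multilinear extension of $g$.

\begin{lemma}\label{lem:cg}
Let $Q\subseteq[0,1]^n$ be a compact convex set over which we can optimize linear functions. Let $g:2^{[n]}\to[0,\gamma]$ be monotone and submodular, and suppose $g(O)=\gamma$ for some $O$ with $\one_O\in Q$. Then in polynomial time we can find, with high probability, an $x\in Q$ with $G(x)\ge(1-1/e-\eps)\gamma$.
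\end{lemma}

\begin{proof}
Let $m=\lceil n^2/\eps\rceil$. Start at $y=0$, and $m$ times add $v/m$ to $y$, where $v\in Q$ maximizes $v^T\nabla G(y)$ up to an error $\eps\gamma/2$. The gradient is estimated by sampling. The final point is an average of points of $Q$. Monotonicity and submodularity give $\one_O^T\nabla G(y)\ge\gamma-G(y)$. The second partial derivatives of $G$ are at least $-\gamma$. So each step increases $G$ by at least $((1-\eps)\gamma-G(y))/m$, and the final value is at least $(1-1/e)(1-\eps)\gamma$.
\end{proof}

\section{Rounding}\label{sec:round}

Let $A_1,\dots,A_q$ be dissimilarity matrices. A \emph{demand} $(A,\theta,b)$, with $A$ one of these matrices, asks for $b$ pairs of dissimilarity at least $\theta$.

\begin{theorem}\label{thm:main}
Fix $q\ge1$ and $\eps\in(0,1/2]$. We are given a matroid $\M$ of rank $k$, a list of demands on $q$ matrices, a value oracle for a non-negative monotone submodular function $g$, and a target $\gamma\ge0$. Suppose some base $O$ has $g(O)\ge\gamma$ and $N_{\hat A}(O,\theta)\ge b$ for every demand $(A,\theta,b)$. Then a randomized polytime algorithm finds, with high probability, a base $S$ with $g(S)\ge(1-1/e-\eps)\gamma$ such that for every demand
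\begin{align}
N_A(S,\theta)&\ \ge\ (1-\eps)\,b,\label{eq:far}\\
\tbinom k2-N_A(S,\theta)&\ \le\ (1+\eps)\Big(\tbinom k2-b\Big)+O(q^3k/\eps^3).\label{eq:near}
\end{align}
\end{theorem}

Inequality \eqref{eq:far} controls the far pairs and \eqref{eq:near} controls the close pairs. For a metric, $N_{\hat d}(O,\theta)\ge N_d(O,2\theta)$. Enumerating demands gives the following corollary, which is proved in Appendix~\ref{app:norms}. We write $A[S]$ for the vector of the $\binom k2$ dissimilarities in $S$. A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates.

\begin{corollary}\label{cor:norms}
Fix $\eps\in(0,1/2]$. Given $A$, $\M$ and $g$, a randomized polytime algorithm outputs a list of bases which, with high probability, has the following property. For every base $O$ the list contains an $S$ with $g(S)\ge(1-1/e-\eps)g(O)$ and
\[
\|A[S]\|\ge(1-\eps)\,\|\hat A[O]\|\quad\text{for every symmetric norm.}
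\]
In particular, $f_A(S)\ge(1-\eps)f_{\hat A}(O)$.
\end{corollary}

With $A=d$ this gives the factor $2+O(\eps)$ for all symmetric norms of the distances. With $A=d^p$ it gives $2(1-\eps)^{-1/p}$ for $\mu_p$, for every $p>0$. For a $\sigma$-semi-metric it gives $2\sigma/(1-\eps)$.

The rounding gap $\Omega(\sqrt\sigma)$ of \cite{GSS} compares $f_A$ with $F_A$, so it does not rule out these bounds. We show that rounding loses a small fraction of the pairs at each threshold, plus $O(k)$ further pairs. Demands of size $O(k)$ are met separately, by fixing a constant number of elements.

We use randomized pipage rounding \cite{CCPV,CVZ}. Given $x\in B(\M)$, it produces in polynomial time a sequence $x=x^0,x^1,\dots,x^m=\one_S$ in $B(\M)$ with
\[
x^{i+1}=x^i+\xi_i(e_{u_i}-e_{v_i}).
\]
The elements $u_i\ne v_i$ are determined by the history, and $\xi_i$ has mean zero given the history. Moreover, $\E g(S)\ge G(x)$ for every submodular $g$. Since $\E\one_S=x$, an element with $x_v=1$ belongs to $S$.

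Let $D=\sum_i\xi_i^2$. Step $i$ increases $\|x^i\|_2^2$ by $2\xi_i^2$ plus a term of mean zero. Hence
\begin{equation}\label{eq:D}
\E D=(k-\|x\|_2^2)/2\ \le\ k/2.
\end{equation}

\begin{lemma}\label{lem:var}
For every graph $H$ there is a random variable $Y_H$ with
\[
|f_H(S)-F_H(x)|\le|Y_H|+D\qquad\text{and}\qquad\E Y_H^2\le k\,(2F_H(x)+k).
\]
\end{lemma}

\begin{proof}
In step $i$ write $z=x^i$, $u=u_i$, $v=v_i$ and $a=Hz$. Then
\[
F_H(x^{i+1})-F_H(x^i)=\xi_i(a_u-a_v)-\xi_i^2H_{uv}.
\]
Let $Y_H=\sum_i\xi_i(a_u-a_v)$. This gives the first claim. The terms of $Y_H$ are martingale differences, and $0\le a_u,a_v\le k$. So
\begin{equation}\label{eq:var}
\E Y_H^2=\E\sum_i\xi_i^2(a_u-a_v)^2\ \le\ k\,\E\sum_i\xi_i^2(a_u+a_v).
\end{equation}
To bound the last sum, consider the potential
\[
\Psi(z)=\sum_{\{w,w'\}\in H}z_wz_{w'}(2-z_w-z_{w'}).
\]
Let $s$ be the conditional expectation of $\xi_i^2$. In step $i$, the term of an edge $\{u,w\}$ or $\{v,w\}$ with $w\notin\{u,v\}$ changes by $-sz_w$ in expectation. The term of $\{u,v\}$, if present, changes by $-s(2-z_u-z_v)\le0$ in expectation, since $z_u+z_v$ stays fixed. Thus $\Psi$ decreases in expectation by at least $s(a_u+a_v-2)$. It starts at $\Psi(x)\le2F_H(x)$ and ends at $0$. Together with \eqref{eq:D} this gives
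\[
\E\sum_i\xi_i^2(a_u+a_v)\ \le\ 2F_H(x)+2\E D\ \le\ 2F_H(x)+k.
\]
Substituting into \eqref{eq:var} completes the proof.
\end{proof}

Threshold graphs are nested, and this lets us control all of them at once.

\begin{lemma}\label{lem:chain}
Let $\eta\in(0,1/2]$, and let $\mathcal H$ be a family of graphs that is totally ordered by inclusion. With probability at least $1-\eta$, every $H\in\mathcal H$ satisfies
\[
|f_H(S)-F_H(x)|\ \le\ 4\eta F_H(x)+28k/\eta^3.
\]
\end{lemma}

\begin{proof}
Let $L=7/\eta^4$ and $W_H=F_H(x)+Lk$. The claimed bound equals $4\eta W_H$. Put $H$ in class $j\ge0$ if $(1+\eta)^jLk\le W_H<(1+\eta)^{j+1}Lk$. Call the smallest and the largest graph of each class \emph{extreme}. Lemma~\ref{lem:var} gives $\E Y_H^2\le2kW_H$. So for $H$ in class $j$,
\[
\Pr[\,|Y_H|>\eta W_H\,]\ \le\ \frac{2k}{\eta^2W_H}\ \le\ \frac{2}{\eta^2L(1+\eta)^j}.
\]
The sum of these bounds over the extreme graphs is at most $4(1+\eta)/(\eta^3L)\le6\eta/7$. By \eqref{eq:D}, $\Pr[D>\eta Lk]\le1/(2\eta L)\le\eta/7$. Hence, with probability at least $1-\eta$, all extreme graphs satisfy $|f_H(S)-F_H(x)|\le2\eta W_H$.

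Any $H\in\mathcal H$ lies between the extreme graphs $H^-\subseteq H^+$ of its class, so $f_{H^-}(S)\le f_H(S)\le f_{H^+}(S)$. Also $|F_{H^\pm}(x)-F_H(x)|\le\eta W_H$ and $W_{H^\pm}\le(1+\eta)W_H$. The error for $H$ is therefore at most $\eta W_H+2\eta(1+\eta)W_H\le4\eta W_H$.
\end{proof}

We now treat the small demands.

\begin{lemma}\label{lem:small}
Let $t\ge1$ be an integer, let $\eps\in(0,1/2]$, and let $|O|=k\ge2t/\eps$. There is a set $Z\subseteq O$ with $|Z|\le t(t+1)$ such that every $k$-set $S\supseteq Z$ satisfies, for all $\theta>0$,
\[
N_A(S,\theta)\ \ge\ (1-\eps)\min\{N_{\hat A}(O,\theta),\ t(k-1)\}.
\]
\end{lemma}

\begin{proof}
For $\nu=1,\dots,t$, let $M_\nu$ be a matching of $\nu$ pairs in $O$ whose smallest $\hat A$-weight is as large as possible. Let $Z$ be the set of elements covered by these matchings.

We use a weak form of the Erd\H{o}s--Gallai bound: a graph on $k$ vertices with matching number $\nu\le t$ has at most $\nu(k-1)$ edges. Indeed, fix a maximum matching. The $k-2\nu\ge2$ unmatched vertices span no edge. The two ends of a matched edge together send at most $k-2\nu$ edges to them, since otherwise there is an augmenting path of length three. So there are at most $\binom{2\nu}2+\nu(k-2\nu)=\nu(k-1)$ edges.

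Fix $\theta$, and let $b$ be the minimum in the statement. Assume $b>0$ and put $\nu=\lceil b/(k-1)\rceil\le t$. The graph $\hat A^\theta$ has more than $(\nu-1)(k-1)$ edges inside $O$, so it has a matching of size $\nu$ there. Hence $\hat A_{uv}\ge\theta$ for every $\{u,v\}\in M_\nu$. By (BS), every $w$ then has $A_{uw}\ge\theta$ or $A_{wv}\ge\theta$. Applying this to the elements $w\in S$ not covered by $M_\nu$, we get
\[
N_A(S,\theta)\ \ge\ \nu(k-2\nu)\ \ge\ (1-\eps)\nu k\ \ge\ (1-\eps)b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eps/(8q)$, $C=28/\eta^3$ and $t=\lceil4C/\eps\rceil$. If $k<2t/\eps$, we enumerate all bases; since $A\ge\hat A$, the base $O$ satisfies the conclusions. So assume $k\ge2t/\eps$. Replace $g$ by $\min\{g,\gamma\}$, which is again monotone and submodular.

Let $Z\subseteq O$ be the union of the sets given by Lemma~\ref{lem:small} for the $q$ matrices. It has constant size, so we can guess it. Let $Q$ be the set of all $x$ for which some $X$ satisfies
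\[
(x,X)\in Q(B(\M),k),\qquad x_v=1\ \ (v\in Z),\qquad\langle\hat A^\theta,X\rangle\ge2b\ \text{ for every demand }(A,\theta,b).
\]
Then $Q$ is convex and contains $\one_O$. By Lemma~\ref{lem:cg} we find an $x\in Q$ with $G(x)\ge(1-1/e-\eps/4)\gamma$. Theorem~\ref{thm:convex}, applied to $A^\theta$, gives $F_{A^\theta}(x)\ge b$ for every demand. For the complementary graph $H=J-I-A^\theta$ it follows that
\begin{equation}\label{eq:comp}
F_H(x)\ \le\ k^2/2-b\ =\ \tbinom k2-b+k/2.
\end{equation}

Round $x$ to a base $S\supseteq Z$. Apply Lemma~\ref{lem:chain} to the $q$ chains $\{A^\theta\}_{\theta>0}$ and to the $q$ chains of their complements. Let $\mathcal E$ be the event that all $2q$ conclusions hold, so $\Pr[\mathcal E]\ge1-\eps/4$. Suppose $\mathcal E$ occurs, and note that $4\eta\le\eps/2$. Then \eqref{eq:comp} gives \eqref{eq:near}, with additive term $(C+1)k$. If $b\le t(k-1)$, then \eqref{eq:far} follows from Lemma~\ref{lem:small}. Otherwise $b\ge3Ck/\eps$, and
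\[
N_A(S,\theta)\ \ge\ (1-\eps/2)b-Ck\ \ge\ (1-\eps)b.
\]

It remains to consider $g$, and we may assume $\gamma>0$. Since $g\le\gamma$ and $\E g(S)\ge G(x)$, we have $\E[g(S)\one_{\mathcal E}]\ge(1-1/e-\eps/2)\gamma$. So with probability at least $\eps/2$, the event $\mathcal E$ occurs and $g(S)\ge(1-1/e-\eps)\gamma$. All the conclusions can be checked for a given $S$, so repeating the rounding succeeds with high probability.
\end{proof}

For a single matrix, an additive guarantee needs neither guessing nor randomness.

\begin{theorem}\label{thm:additive}
Let $\Lambda$ be the largest entry of $A$. A deterministic polytime algorithm finds a base $S$ with $f_A(S)\ge f_{\hat A}(O)-k\Lambda/2$ for every base $O$.
\end{theorem}

\begin{proof}
Maximize $\langle\hat A,X\rangle$ over $Q(B(\M),k)$. By Theorem~\ref{thm:convex}, $F_A(x)\ge f_{\hat A}(O)$. The function $F_A(x)+\frac\Lambda2\|x\|_2^2$ has second derivative $2(\Lambda-A_{uv})\ge0$ in the direction $e_u-e_v$. So deterministic pipage rounding \cite{CCPV} reaches a base $S$ without decreasing it. This gives $f_A(S)+k\Lambda/2\ge F_A(x)+\frac\Lambda2\|x\|_2^2$.
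\end{proof}

For example, let $\Delta$ be the ratio of the largest to the smallest positive distance of a metric. Taking $\phi=\log$ in Section~\ref{sec:metric}, we approximate the geometric mean over any matroid within $2\Delta^{1/(k-1)}$.

\section{Hardness}\label{sec:hard}

The factor $1-1/e$ in Theorem~\ref{thm:main} is optimal with polynomially many value queries, even without demands \cite{NW}. For the other constants we use the two-valued reduction of \cite{GSS}, and the following theorem of Manurangsi \cite{Man}. Assuming ETH, for every fixed $\delta>0$, no polytime algorithm distinguishes graphs with a $k$-clique from graphs in which every $k$-set spans at most $\delta\binom k2$ edges. For randomized algorithms we assume the randomized form of ETH.

\begin{theorem}\label{thm:hard}
Assume ETH, fix $\eps>0$, and consider a cardinality constraint.
\begin{enumerate}
\item For fixed $\kappa>1$, there is no polytime $(\kappa-\eps)$-approximation for $f_A$ on matrices with $A\le\kappa\hat A$. For $\kappa=2\sigma\ge2$ this holds on $\sigma$-semi-metrics.
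\item For fixed $p\in[-\infty,\infty)$, there is no polytime $(2-\eps)$-approximation for $\mu_p$.
\item Given a metric with $k$ points at pairwise distance $2$, no polytime algorithm finds $k$ points among which an $\eps$ fraction of the pairs are at distance more than $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a graph, let $A_{uv}=\kappa$ on edges and $A_{uv}=1$ on non-edges. Off the diagonal $\hat A\ge1$, so $A\le\kappa\hat A$. For $\kappa\ge2$ the matrix is a $\kappa/2$-semi-metric, and for $\kappa=2$ it is a metric. In a $k$-clique all pairs have value $\kappa$. In the other case, at most a $\delta$ fraction of the pairs of any $k$-set have value $\kappa$, and the rest have value $1$. The largest possible $p$-mean of such values tends to $1$ as $\delta\to0$. All three claims follow by taking $\delta$ small.
\end{proof}

\section{Conclusion}

Two questions seem most pressing. (i) Can the factor $1-\eps$ be removed for matroids, as it can for cardinality constraints? This would give a $2$-approximation for the minimum distance over the bases of any matroid. (ii) Which other polytopes admit a rounding with the concentration of Lemma~\ref{lem:chain}? Theorem~\ref{thm:convex} does not depend on the constraint, so such a rounding would allow large diversity demands to be added to other problems as well.

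\begin{thebibliography}{99}\small
\bibitem{ZG} S. Abbasi Zadeh and M. Ghadiri. Max-sum diversification, monotone submodular functions and semi-metric spaces. arXiv:1511.02402, 2015.
\bibitem{AMT} Z. Abbassi, V. Mirrokni and M. Thakur. Diversity maximization under matroid constraints. KDD, 2013.
\bibitem{ACLM} A. Abboud, V. Cohen-Addad, E. Lee and P. Manurangsi. Improved approximation algorithms and lower bounds for search-diversification problems. ICALP, 2022.
\bibitem{AMMM} R. Addanki, A. McGregor, A. Meliou and Z. Moumoulidou. Improved approximation and scalability for fair max-min diversification. ICDT, 2022.
\bibitem{Ansari} M. Ansari, S. Azizeddin, A. Bandari, P. Mahmoudkhan and H. Zarrabi-Zadeh. Fair diversity maximization via local search. arXiv:2610.04404, 2026.
\bibitem{BG} B. Birnbaum and K. Goldman. An improved analysis for a greedy remote-clique algorithm using factor-revealing LPs. \emph{Algorithmica} 55, 2009.
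\bibitem{BLY} A. Borodin, H. C. Lee and Y. Ye. Max-sum diversification, monotone submodular functions and dynamic updates. PODS, 2012.
\bibitem{Bru} R. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.} 1, 1969.
\bibitem{CCPV} G. C\u{a}linescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{CEZ} A. Cevallos, F. Eisenbrand and R. Zenklusen. Max-sum diversity via convex programming. SoCG, 2016.
\bibitem{CS} D. Chakrabarty and C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC, 2019.
\bibitem{CH} B. Chandra and M. Halld\'orsson. Approximation algorithms for dispersion problems. \emph{J. Algorithms} 38, 2001.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS, 2010. See also arXiv:0909.4348.
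\bibitem{Fan} K. Fan. Maximum properties and inequalities for the eigenvalues of completely continuous operators. \emph{Proc. Natl. Acad. Sci. USA} 37, 1951.
\bibitem{GSS} M. Ghadiri, R. Santiago and B. Shepherd. Beyond submodular maximization via one-sided smoothness. SODA, 2021. arXiv:1904.09216.
\bibitem{Gon} T. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.} 38, 1985.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HRT} R. Hassin, S. Rubinstein and A. Tamir. Approximation algorithms for maximum dispersion. \emph{Oper. Res. Lett.} 21, 1997.
\bibitem{HS} D. Hochbaum and D. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33, 1986.
\bibitem{LS} A. L\'opez Garc\'ia and E. Saff. Asymptotics of greedy energy points. \emph{Math. Comp.} 79, 2010.
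\bibitem{MNS} S. Mahabadi, S. Narayanan and V. Sivashankar. Local search for fair max-min diversification. arXiv:2609.36513, 2026.
\bibitem{Man} P. Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. STOC, 2017.
\bibitem{MTW} J. Mestre, L. K. Trinh and A. Wirth. Rounding the ball LP for fair max-min diversification. arXiv:2609.34269, 2026.
\bibitem{NW} G. Nemhauser and L. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.} 3, 1978.
\bibitem{RRT} S. S. Ravi, D. Rosenkrantz and G. Tayi. Heuristic and special case algorithms for dispersion problems. \emph{Oper. Res.} 42, 1994.
\end{thebibliography}

\appendix

\section{Appendix: Symmetric Norms}\label{app:norms}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
Let $\delta=\eps/4$. We assign to each base $O$ a target and a list of demands, drawn from a family of polynomial size. The algorithm applies Theorem~\ref{thm:main}, with accuracy $\delta$, to every member of the family.

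Let $g_0=\max_{v\in O}g(\{v\})$. Then $g_0\le g(O)\le kg_0$. So one of $O(n\delta^{-1}\log k)$ targets $\gamma$ lies in $[g(O)/(1+\delta),g(O)]$. This gives the claim about $g$.

Let $a$ be the largest entry of $\hat A[O]$. If $a=0$, no demands are needed. Otherwise let $\theta_j=a(1+\delta)^{-j}$ for $0\le j\le m$, where $m$ is the least index with $\theta_m\le\delta a/k^2$. Let $b_j$ be $N_{\hat A}(O,\theta_j)\ge1$, rounded down to a power of $1+\delta$. The sequence $(b_j)$ is non-decreasing. Its length and its number of possible values are both $O(\delta^{-1}\log(k/\delta))$. So there are $(k/\delta)^{O(1/\delta)}$ such sequences, and at most $n^2$ choices of $a$.

Let $S$ be the base found for $\gamma$ and the demands $(A,\theta_j,b_j)$. For $\theta\in(\theta_j,\theta_{j-1}]$,
\[
N_A\Big(S,\frac{\theta}{1+\delta}\Big)\ \ge\ N_A(S,\theta_j)\ \ge\ \frac{1-\delta}{1+\delta}\,N_{\hat A}(O,\theta).
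\]
The sum of the $\ell$ largest entries of $A[S]$ is $\mathrm{top}_\ell(A[S])=\int_0^\infty\min\{\ell,N_A(S,\theta)\}\,d\theta$, and likewise for $\hat A[O]$. Thresholds below $\theta_m$ contribute at most $\delta a\le\delta\,\mathrm{top}_\ell(\hat A[O])$ to the latter. Hence, for every $\ell$,
\[
\mathrm{top}_\ell(A[S])\ \ge\ \Big(\frac{1-\delta}{1+\delta}\Big)^2\mathrm{top}_\ell(\hat A[O])\ \ge\ (1-\eps)\,\mathrm{top}_\ell(\hat A[O]).
\]
By Fan's dominance theorem \cite{Fan}, if non-negative vectors satisfy $\mathrm{top}_\ell(y)\ge\mathrm{top}_\ell(z)$ for all $\ell$, then $\|y\|\ge\|z\|$ for every symmetric norm.
\end{proof}

\section{Appendix: Local Search for $\sigma$-Semi-Metrics}\label{app:local}

For the sum of a $\sigma$-semi-metric, local search already attains the optimal factor. The double counting below is due to Borodin, Lee and Ye \cite{BLY}. In \cite{BLY,ZG} it is applied only to the symmetric difference of two bases. The case in which they differ in two elements is then treated separately, and this is where \cite{ZG} loses a second factor $\sigma$. We apply it to the whole bases.

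\begin{proposition}
Let $A$ be a $\sigma$-semi-metric and let $\M$ have rank $k\ge3$. Start from any base, and perform a best improving swap $\lceil\frac k2\ln\frac1\eps\rceil$ times, stopping if there is none. The resulting base $S$ satisfies $f_A(S)\ge\frac{1-\eps}{2\sigma}f_A(O)$ for every base $O$.
\end{proposition}

\begin{proof}
Let $S$ be the current base. By Brualdi's theorem \cite{Bru}, we can write $S=\{s_1,\dots,s_k\}$ and $O=\{o_1,\dots,o_k\}$ so that each $S-s_i+o_i$ is a base, with $o_i=s_i$ on $S\cap O$. Let $T=\sum_{i\ne l}A_{o_is_l}$, summed over ordered pairs. Then
\[
\sum_i\big(f_A(S-s_i+o_i)-f_A(S)\big)=T-2f_A(S).
\]
Sum the inequality $A_{o_io_j}\le\sigma(A_{o_is_l}+A_{o_js_l})$ over all pairs $\{i,j\}$ and all $l\notin\{i,j\}$. This gives $(k-2)f_A(O)\le\sigma(k-2)T$. So some swap gains at least $\frac2k\big(f_A(O)/(2\sigma)-f_A(S)\big)$. While this gap is positive, each step multiplies it by at most $1-2/k$.
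\end{proof}

\end{document}
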